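\documentclass[10pt]{amsart}

\usepackage[all]{xy}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kinks, free products and traces]{On kinks of curves, free products and traces\\ in multiplicative preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
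\subjclass{16G20, 16E40, 16S15, 57K20}

\begin{abstract}
Let $\Lambda$ be a multiplicative preprojective algebra of a connected non-Dynkin quiver $Q$, over any commutative ring. We prove the strong free product conjecture of Kaplan and Schedler for $\Lambda$. When $Q$ is wild, we also show that $\Lambda/[\Lambda,\Lambda]$ is a free module, with a basis given by the vertices of $Q$ and the closed geodesics of an orbifold attached to $Q$. Both results are obtained by resolving the kinks of curves on this orbifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Multiplicative preprojective algebras were introduced by Crawley-Boevey and Shaw \cite{CBS} to study the Deligne--Simpson problem. They have since been related to generalized double affine Hecke algebras \cite{EOR}, microlocal sheaves on nodal curves \cite{BK} and wrapped Fukaya categories of plumbings \cite{EL}. Such an algebra is the quotient $\Lambda$ of a localized path algebra $L$ by one relation $\Phi_v=q_v$ for each vertex $v$ of a quiver $Q$.

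Kaplan and Schedler \cite{KS} proposed a precise sense in which these relations should be independent when $Q$ is connected and not Dynkin. Let $S$ be the span of the vertex idempotents and $B=S[\Phi^{\pm1}]$. The \emph{strong free product conjecture} \cite[Conjecture 1.5]{KS} asks for a linear section $\sigma$ of $L\to\Lambda$ that identifies $L$, as a module, with the free product $\Lambda*_SB$. They proved it for quivers containing an unoriented cycle, and showed that it implies the $2$-Calabi--Yau property of $\Lambda$ and the formality of its dg version. For extended Dynkin trees, these two consequences were recently obtained by Lekili \cite{Lek}. Homological information of this kind gives the injectivity of $\Lambda*_SB\to L$, but surjectivity depends on the choice of $\sigma$, and we know of no non-Dynkin tree for which the conjecture had been established.

The introduction of \cite{KS} also raises the problem of computing $\HH_0(\Lambda)=\Lambda/[\Lambda,\Lambda]$, which governs the deformations of $\Lambda$. We are not aware of a solution for any wild quiver. For ordinary preprojective algebras the problem was solved by Schedler \cite{Sch}, and in the wild case the answer over $\ZZ$ has torsion.

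Our approach comes from work of Geiss and Labardini-Fragoso \cite{GL}. They regard the punctures of a surface as orbifold points of order $2$, and call a \emph{kink} a stretch of a curve that loops around one of them. They show that resolving kinks is a terminating and confluent process. This gives a canonical section of the projection from the fundamental groupoid to the orbifold fundamental groupoid, and a similar statement for closed curves. In this paper $L$ plays the role of the first groupoid and $\Lambda$ that of the second. The section defined by kink-free curves turns out to be the one that the conjecture needs, and kink-free closed curves compute $\HH_0(\Lambda)$.

We now go through the argument in more detail. To $Q$ we attach a closed orbifold $O$, with one orbifold point for each leg of $Q$. It is nonpositively curved because $Q$ is not Dynkin. Curves on $O$ that avoid a finite set of special points define elements of $L$. Once such a curve is pulled tight, a kink is a corner at which it winds too far around a special point. Resolving the kink produces a linear combination of curves that wind less, together with a remainder in which the curve is cut in two by an element of $B$. Keeping track of the remainders, we show that the process terminates, and this is the surjectivity in the conjecture.

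By the Diamond Lemma \cite{Ber}, confluence of a terminating system of reductions amounts to linear independence of its irreducible expressions. We verify this at a single value of the parameters. After adding a parameter $\hbar$, as in \cite{BRT}, there is a specialization
$$
\xymatrix{L\ar[d]\ar[r] & L_0\ar[d]\\ \Lambda\ar[r] & \Lambda_0}
$$
in which $\Lambda_0$ is Morita equivalent to the group algebra of $\pi_1^{\operatorname{orb}}(O)$. There, independence comes from the uniqueness of the kink-free curve in an orbifold homotopy class. It then spreads to all parameters because $L$ is a free module. The strategy of combining a spanning set with a specialization to a group algebra is due to Etingof and Rains \cite{ER}, who used it to find bases of Hecke algebras of polygonal Fuchsian groups. The outcome is our main result.

\begin{theorem}\label{thm:intro}
Let $Q$ be a connected non-Dynkin quiver, $R$ a commutative ring, $q\in(R^\times)^{Q_0}$, and $\Lambda=\Lambda^q(Q)$ the multiplicative preprojective algebra over $R$.
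\begin{itemize}
\item There is an $S$-bimodule section $\sigma:\Lambda\to L$, with $\sigma(e_v)=e_v$ for all $v$, such that the map
$$\Lambda*_SB\to L,\qquad \lambda_0\beta_1\lambda_1\cdots\beta_n\lambda_n\mapsto\sigma(\lambda_0)\beta_1\sigma(\lambda_1)\cdots\beta_n\sigma(\lambda_n)\qquad(\beta_i\in(\Phi-q)B),$$
is bijective.
\item If $Q$ is not extended Dynkin, then $\HH_0(\Lambda)$ is a free $R$-module. A basis consists of the idempotents $e_v$, $v\in Q_0$, and one kink-free closed curve for each conjugacy class of elements of infinite order in $\pi_1^{\operatorname{orb}}(O)$.
\end{itemize}
\end{theorem}

The sections are arranged in the following way. Section \ref{sec:background} recalls the algebras and the conjecture, and analyzes the legs of $Q$. In Section \ref{sec:orbifold} we construct $O$ and turn curves into elements of $L$. In Sections \ref{sec:kinks} and \ref{sec:closed} we resolve the kinks of curves and of closed curves, respectively. In Section \ref{sec:special} we study the specialization $\Lambda_0$, and in Section \ref{sec:main} we prove Theorem \ref{thm:intro}.

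\section{Background}\label{sec:background}

\subsection{Multiplicative preprojective algebras}

Throughout, $Q$ is a finite connected quiver whose underlying graph is not a Dynkin diagram of type $A$, $D$ or $E$. Loops and multiple arrows are allowed. We call $Q$ \emph{wild} if it is not extended Dynkin; the quiver with one vertex and one loop counts as extended Dynkin. The double $\oQ$ has arrows $a$ and $a^*$ for each arrow $a$ of $Q$, with $a^{**}=a$, $\epsilon(a)=1$ and $\epsilon(a^*)=-1$. We write $s(a)$ for the starting vertex of $a$. Paths and curves are concatenated from left to right.

\begin{defi}
A \emph{leg of order $m\geq2$} is a chain of adjacent vertices, labelled $0,1,\ldots,m-1$, in which $0$ has valency at least $3$, $m-1$ has valency $1$, and the others have valency $2$. The vertices $1,\ldots,m-1$ of the legs are the \emph{leg vertices}, and all remaining vertices of $Q$ are \emph{core vertices}. An arrow is \emph{inner} if both of its ends are core vertices.
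\end{defi}

Since $Q$ is not of type $A$, the core vertices have valency at least $2$ and span a connected subquiver.

Fix a commutative ring $R$, a tuple $q\in(R^\times)^{Q_0}$, an element $\hbar\in R$ and a total order on the arrows of $\oQ$. Put $\hbar_a=\hbar$ if $a$ is inner and $\hbar_a=1$ otherwise.

\begin{defi}
Let $L$ be the algebra obtained from the path algebra $R\oQ$ by adjoining, for each arrow $a$ of $\oQ$, an inverse of $g_a:=\hbar_ae_{s(a)}+aa^*$ in the corner at $s(a)$. Put
$$\Phi_v:=\prod_{s(a)=v}g_a^{\epsilon(a)},$$
the product taken in the given order. Let $J$ be the ideal generated by the elements $\Phi_v-q_ve_v$, and $\Lambda:=L/J$. For $\hbar=1$, this is the \emph{multiplicative preprojective algebra} $\Lambda^q(Q)$.
\end{defi}

For $\hbar=1$, the proof of \cite[Theorem 1.4]{CBS} shows that a change of orientation or order is realized by an isomorphism of the algebras $L$ that preserves every $e_v$ and every $\Phi_v$. Its formulas are valid over any $R$. We may therefore assume that the arrows of each leg are $a_j:j-1\to j$, and that
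\begin{equation}\label{eq:legrelation}
\Phi_j=g_{a_j^*}^{-1}u_j\quad(1\leq j<m),\qquad\text{where } u_j:=e_j+a_{j+1}a_{j+1}^*\text{ and }a_m:=0 .
\end{equation}

\begin{lemma}\label{lemma:L-free}
The $R$-module $L$ is free.
\end{lemma}

\begin{proof}
The algebra $L$ is presented by the symbols $a,g_a,g_a^{-1}$ and the reductions
$$g_a^{\pm1}g_a^{\mp1}\to e_{s(a)},\qquad aa^*\to g_a-\hbar_ae_{s(a)},\qquad a\,g_{a^*}^{\pm1}\to g_a^{\pm1}a .$$
They decrease words in a length-lexicographic order in which arrows are the largest letters. The overlaps are $g_a^{\pm1}g_a^{\mp1}g_a^{\pm1}$, $aa^*a$, $aa^*g_a^{\pm1}$ and $ag_{a^*}^{\pm1}g_{a^*}^{\mp1}$. Both ways of reducing them lead to $g_a^{\pm1}$, $(g_a-\hbar_a)a$, $g_a^{\pm1}(g_a-\hbar_a)$ and $a$, respectively. By the Diamond Lemma \cite[Theorem 1.2]{Ber}, the irreducible words form a basis.
\end{proof}

\subsection{Free products}

Let $S=\bigoplus_vRe_v$ and $B=S[t,(q+t)^{-1}]$, with $t$ central. We multiply elements of $L$ by elements of $B$ through the homomorphism $q+t\mapsto\Phi:=\sum_v\Phi_v$. The ideal $\oB:=tB$ is a free $R$-module, $B=S\oplus\oB$, and $J=L\oB L$. A \emph{$\oB$-product} of elements $\nu_0,\ldots,\nu_n\in L$ is an element $\nu_0\beta_1\nu_1\cdots\beta_n\nu_n$ with $n\geq0$ and $\beta_i\in\oB$.

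Let $N$ be a family of elements of $L$ that includes all the $e_v$, each member lying in some $e_vLe_w$. Let $M$ be the free $R$-module on $N$, regarded as an $S$-bimodule, and write $M=S\oplus\overline M$, with $\overline M$ spanned by the other members of $N$. With tensor products over $S$, set
$$\FF_+:=\bigoplus_{n\geq1}M\otimes\oB\otimes(\overline M\otimes\oB)^{\otimes(n-1)}\otimes M,\qquad \FF:=M\oplus\FF_+ .$$
The $R$-module $\FF$ is free, and multiplication defines a map $\mu:\FF\to L$. Since $\oB e_v\oB\subseteq\oB$, the image $V$ of $\mu$ is spanned by all $\oB$-products of members of $N$, and
\begin{equation}\label{eq:closure}
V\oB V\subseteq\mu(\FF_+)\subseteq V\cap J .
\end{equation}
If $N$ projects to a basis of $\Lambda$, then it defines a section $\sigma$, the module $\FF$ is the usual decomposition of $\Lambda*_SB$, and $\mu$ is the map in Theorem \ref{thm:intro}. The conjecture thus asks for an $N$ that projects to a basis and makes $\mu$ bijective.

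\subsection{The local algebras}

A \emph{site} is either a leg or a core vertex, and $Z$ denotes the set of sites. We attach the following data to a site $z$.
\begin{itemize}
\item If $z$ is a leg of order $m$, then $m_z=m$, $I_z=\{1,\ldots,m-1\}$, $e_z=e_0$ and $x_z=u_0=g_{a_1}$. The algebra $L_z\subseteq L$ is generated by the $e_j$, $a_j$, $a_j^*$, $g_{a_j}^{-1}$ and $g_{a_j^*}^{-1}$. Its \emph{standard paths} are
$$\nu_{ijk}:=a_{i+1}\cdots a_k\,a_k^*\cdots a_{j+1}^*\in e_iL_ze_j,\qquad\max(i,j)\leq k<m .$$
\item If $z$ is a core vertex $v$, then $m_z=1$, $I_z=\{v\}$, $e_z=e_v$, $x_z=\Phi_v$ and $L_z$ is spanned by the $\Phi_v^k$, $k\in\ZZ$. The only standard path is $e_v$.
\end{itemize}
The sets $I_z$ partition $Q_0$. Put $\oB_z=\bigoplus_{j\in I_z}e_j\oB$ and $J_z=L_z\oB_zL_z$.

\begin{lemma}\label{lemma:local}
Let $z$ be a site.
\begin{enumerate}
\item $L_z$ is spanned by the $\oB_z$-products of standard paths.
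\item We have $e_zL_ze_z=R[x_z^{\pm1}]+e_zJ_ze_z$, and $P_z(x_z)\in J_z$ for a monic polynomial $P_z$ of degree $m_z$ whose constant term is a unit.
\item The image of $L_z$ in $\Lambda$ is contained in $S+[\Lambda,\Lambda]$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three claims are clear for a core vertex, so let $z$ be a leg. We have $u_{m-1}=e_{m-1}$, $g_{a_j^*}^{-1}=\Phi_ju_j^{-1}$ and $u_{j-1}^{-1}=e_{j-1}-a_jg_{a_j^*}^{-1}a_j^*$. Hence $L_z$ is generated by its paths and the $\Phi_j^{\pm1}$ with $j\geq1$, and it is enough to prove (1) for paths. A path that is not standard contains a factor $a_j^*a_j$, and by \eqref{eq:legrelation},
$$a_j^*a_j=(e_j+a_{j+1}a_{j+1}^*)\Phi_j^{-1}-e_j,\qquad\Phi_j^{-1}\in q_j^{-1}e_j+\oB_z .$$
Substituting gives a combination of $\oB_z$-products of paths. Each of these paths either is shorter than the original one, or has the same length and fewer pairs in which a starred letter precedes an unstarred one. So (1) follows by induction.

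Put $\xi_j=(q_1\cdots q_j)^{-1}$, with $\xi_0=1$. Modulo $J_z$ we have $u_{j-1}a_j=a_jg_{a_j^*}\equiv q_j^{-1}a_ju_j$, hence $\xi_iu_i\,a_{i+1}\cdots a_k\equiv a_{i+1}\cdots a_k\,\xi_ku_k$. Since $a_{k+1}a_{k+1}^*=u_k-e_k$, induction on $k$ gives
$$\nu_{iik}\equiv\prod_{n=i}^{k-1}\bigl(\xi_n^{-1}\xi_iu_i-e_i\bigr)\qquad(i\leq k\leq m),$$
where $\nu_{iim}=0$. The case $i=0$ and (1) prove (2), with $P_z(x)=\prod_{n<m}(x-\xi_n)$.

For (3), note that $\nu_{ijk}$ is a commutator if $i\neq j$, and is a polynomial in $u_i$ in $\Lambda$ if $i=j$. For $n\geq1$, modulo commutators,
$$(u_{j-1}-e_{j-1})^n=(a_ja_j^*)^n\equiv(a_j^*a_j)^n=(q_j^{-1}u_j-e_j)^n .$$
As $u_{m-1}=e_{m-1}$, descending induction on $j$ finishes the proof.
\end{proof}

\begin{ex}\label{ex:order2}
For a leg of order $2$, the relation in Lemma \ref{lemma:local}(2) reads
$$(x_z-1)(x_z-q_1^{-1})=a_1(\Phi_1^{-1}-q_1^{-1})a_1^* .$$
If $q_1=-1$ and the right-hand side is dropped, this is the relation $x_z^2=1$ used in \cite{GL}.
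\end{ex}

\section{The orbifold of a non-Dynkin quiver}\label{sec:orbifold}

\begin{defi}
For a core vertex $v$, let $O_v$ be an oriented sphere with an ordinary marked point $p_v$, with an orbifold point of order $m$ for each leg of order $m$ attached at $v$, and with a hole bounded by a circle $\partial_b$ for each inner arrow $b$ of $\oQ$ starting at $v$. The \emph{orbifold of $Q$} is the closed oriented orbifold $O$ obtained by gluing each $\partial_b$ to $\partial_{b^*}$. The glued circles are the \emph{seams}.
\end{defi}

We identify $Z$ with the set formed by the orbifold points and the points $p_v$, and put $Y=O\setminus Z$ and $\Gamma=\pi_1^{\operatorname{orb}}(O)$.

\begin{ex}
For $\widetilde A_n$ the orbifold is a torus. For $\widetilde D_n$, $\widetilde E_6$, $\widetilde E_7$ and $\widetilde E_8$ it is a sphere with orbifold points of orders $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$, respectively.
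\end{ex}

\begin{lemma}\label{lemma:metric}
The orbifold $O$ has a metric for which each $O_v$ is flat or hyperbolic with geodesic boundary. Its universal cover $X$ is a $\operatorname{CAT}(0)$ plane, and $\Gamma$ is infinite. If $Q$ is wild, then $\Gamma$ is isomorphic to a cocompact Fuchsian group.
\end{lemma}

\begin{proof}
If $v$ has $h$ holes, then $\chi(O_v)=2-h-\sum(1-1/m)$, summed over the legs at $v$. If $h\geq1$, this is at most $0$, with equality only for two holes and no legs, or one hole and two legs of order $2$. If $h=0$, then $Q$ is a star and $\chi(O_v)\leq0$ because $Q$ is not Dynkin. In both situations, $\chi(O)=\sum_v\chi(O_v)$ vanishes exactly when $Q$ is extended Dynkin. Each $O_v$ thus has a flat or hyperbolic structure with geodesic boundary circles of length $1$, see \cite[Chapter 13]{Thu}. The glued metric is nonpositively curved by \cite[II.11.1]{BH}, so $X$ is $\operatorname{CAT}(0)$ by \cite[II.4.1]{BH}. If $\chi(O)<0$, then $O$ also admits a hyperbolic structure.
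\end{proof}

We fix such a metric. To each puncture $z$ of $Y$ we attach its circle of directions, whose total angle is $2\pi/m_z$. Curves may run along these circles, and such arcs have length zero.

For each core vertex $v$, choose a base direction at $p_v$. For each arrow $b$ of $\oQ$ starting at $v$, choose a simple path $c_b$ in $O_v$ from this direction to the circle corresponding to $b$, which is either $\partial_b$ or the circle of directions of a leg. In the second case, the endpoint of $c_b$ is the base direction of the leg. Let $x_b$ be the loop that follows $c_b$, goes once around that circle in the sense of the boundary orientation, and returns. We arrange the paths so that the $x_b$ freely generate $\pi_1(O_v\setminus Z)$ and their ordered product is a loop around $p_v$. For an inner arrow $a$ of $Q$, we make $c_a$ and $c_{a^*}$ end at the same point of the seam, and put $y_a=c_ac_{a^*}^{-1}$.

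The fundamental groupoid of $Y$ is then that of a graph of groups. It is generated by the $x_b$ and the $y_a$, subject to $x_ay_a=y_ax_{a^*}^{-1}$. Define
$$[x_b^{\pm1}]:=g_b^{\pm\epsilon(b)},\qquad[y_a]:=a,\qquad[y_a^{-1}]:=a^*g_a^{-1}.$$
By a \emph{curve} we mean a path in $Y$ between base directions of sites that is transverse to the seams. We write $n(\gamma)$ for the number of times a curve $\gamma$ crosses the seams. Move its endpoints along the $c_b$, and slide its crossings along the seams to the chosen points. This turns $\gamma$ into a word with $n(\gamma)$ letters $y_a^{\pm1}$, and so into an element $[\gamma]\in L$. Different slides give the same element because $g_aa=ag_{a^*}$. We have $[\gamma\gamma']=[\gamma][\gamma']$, and a suitably oriented loop around the site $z$ gives $x_z$.

Let $F_n\subseteq L$ be spanned by the monomials in the generators $a,g_a^{\pm1}$ that contain at most $n$ inner arrows, with $F_{-1}=0$.

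\begin{lemma}\label{lemma:homotopy}
If $\gamma$ and $\gamma'$ are homotopic in $Y$ relative to their endpoints, and each has at most $n$ crossings, then $[\gamma]-[\gamma']\in F_{n-1}$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:bigon}
[y_a][y_a^{-1}]=e_{s(a)}-\hbar g_a^{-1},\qquad[y_a^{-1}][y_a]=e_{s(a^*)}-\hbar g_{a^*}^{-1}.
\end{equation}
So cancelling a subword $y_ax_{a^*}^ky_a^{-1}$ or $y_a^{-1}x_a^ky_a$ changes the associated element by a multiple of a curve with fewer crossings. By the normal form theorem for graphs of groups \cite[I.5.2]{Ser}, two homotopic words that admit no such cancellation differ by slides.
\end{proof}

\section{Kinks of curves and their resolution}\label{sec:kinks}

\begin{defi}
A \emph{segment} is a geodesic of $O$ of positive length, with endpoints in $Z$ and interior in $Y$. A \emph{broken curve} is a curve made of one or more segments, joined to each other and to the base directions by arcs on the circles of directions. The arc between two consecutive segments is a \emph{corner}, and its signed angular length $\theta\in\mathbb R$ is the \emph{angle} of the corner. A \emph{kink} is a corner with $\theta\notin(-\pi,\pi]$. A broken curve is \emph{taut} if $|\theta|\geq\pi$ at every corner, and \emph{straight} if it is taut and has no kinks, that is, if $\theta=\pi$ at every corner.
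\end{defi}

At a point of order $2$, a corner with $|\theta|>\pi$ makes more than a complete loop, as the kinks of \cite{GL} do. Segments are transverse to the seams, since the seams are geodesics that avoid $Z$.

Let $\widehat Y$ be the metric completion of the universal cover of $Y$. The added points lie over $Z$, and each of them has a neighbourhood that is a cone of infinite angle. Thus $\widehat Y$ is complete, simply connected and locally $\operatorname{CAT}(0)$, hence $\operatorname{CAT}(0)$. For a curve $\gamma$, let $\ell(\gamma)$ be the distance in $\widehat Y$ between the endpoints of a lift.

\begin{lemma}\label{lemma:taut}
\begin{enumerate}
\item If $\ell(\gamma)=0$, then $\gamma$ is homotopic in $Y$ to a power of the loop around a site. Otherwise it is homotopic in $Y$ to a taut broken curve with at most $n(\gamma)$ crossings.
\item The length of a broken curve $\gamma$ is at least $\ell(\gamma)$, with equality if and only if $\gamma$ is taut.
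\item The function $\ell$ takes finitely many values below any given bound.
\item Straight curves, up to their initial and final arcs, correspond bijectively to the $\Gamma$-orbits of ordered pairs of distinct points of $X$ lying over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A broken curve lifts to a local geodesic of $\widehat Y$ exactly when it is taut, and local geodesics in a $\operatorname{CAT}(0)$ space are geodesics. The lifts of the seams are convex lines that separate $\widehat Y$, so a geodesic crosses only those that separate its endpoints, once each. This proves (1) and (2). There are finitely many segments of bounded length, which gives (3). A straight curve lifts to a geodesic of $X$. Conversely, the unique geodesic of $X$ joining two given points over $Z$ yields exactly one straight curve, by taking the angle $\pi$ at each intermediate point over $Z$.
\end{proof}

Consider a corner of a broken curve $\gamma$ at a site $z$. Inserting loops around $z$ changes its angle by multiples of $2\pi/m_z$, and exactly $m_z$ of the resulting angles lie in $(-\pi,\pi]$. We can therefore write $[\gamma]=[\gamma_1]x_z^k[\gamma_2]$, where $\gamma_1$ and $\gamma_2$ are the two parts of $\gamma$, and the exponents $0,\ldots,m_z-1$ correspond to those angles. By Lemma \ref{lemma:local}(2),
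\begin{equation}\label{eq:resolution}
[\gamma]\in\sum_{j=0}^{m_z-1}R\,[\gamma_1]x_z^j[\gamma_2]+[\gamma_1]L_z\oB_zL_z[\gamma_2].
\end{equation}

\begin{defi}
If the corner is a kink, replacing $[\gamma]$ by such an expression is a \emph{resolution} of the kink. The last summand is its \emph{remainder}.
\end{defi}

For every straight curve, fix a choice of initial and final arcs once and for all.

\begin{defi}\label{def:N}
The family $N$ of \emph{kink-free elements} of $L$ consists of:
\begin{itemize}
\item for each site $z$, the standard paths of $L_z$ with both ends in $I_z$;
\item for each straight curve $\gamma$, from $z$ to $z'$ say, the products $\nu[\gamma]\nu'$, where $\nu\in L_ze_z$ is a standard path starting in $I_z$ and $\nu'\in e_{z'}L_{z'}$ is a standard path ending in $I_{z'}$.
\end{itemize}
\end{defi}

The first kind includes all vertex idempotents. From now on $M$, $\FF$, $\mu$ and $V$ refer to this family.

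\begin{proposition}\label{prop:surjective}
The map $\mu:\FF\to L$ is surjective. In particular, $N$ spans $\Lambda$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:local}(1), $V$ contains $e_iL_ze_j$ for all $i,j\in I_z$. Call a \emph{piece} an element $\lambda[\gamma]\lambda'$, where $\gamma$ is a curve from $z$ to $z'$, $\lambda\in e_iL_ze_z$ with $i\in I_z$, and $\lambda'\in e_{z'}L_{z'}e_j$ with $j\in I_{z'}$. We prove $F_n\subseteq V$ by induction on $n$, so assume $F_{n-1}\subseteq V$.

Take a monomial in $F_n$. If it visits no core vertex, it lies in some $e_iL_ze_j$ with $i,j\in I_z$. Otherwise, cut it at its visits to core vertices. Apart from an initial and a final factor inside legs, its factors are curves and elements of algebras $e_zL_ze_z$. Applying Lemma \ref{lemma:local}(2) to the latter, we write the monomial as a combination of $\oB$-products of pieces whose curves have at most $n$ crossings. By \eqref{eq:closure}, it suffices to show that every such piece $\lambda[\gamma]\lambda'$ lies in $V$. We use a second induction, on $\ell(\gamma)$, which Lemma \ref{lemma:taut}(3) allows.

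If $\ell(\gamma)=0$, then by Lemmas \ref{lemma:homotopy} and \ref{lemma:taut}(1) the piece lies in $e_iL_ze_j+F_{n-1}\subseteq V$. If $\ell(\gamma)>0$, the same lemmas let us assume that $\gamma$ is taut. Resolve its kinks one after the other. Each remainder in \eqref{eq:resolution} contributes $\oB$-products of two pieces. Their curves are made of proper subsequences of the segments of $\gamma$, so they have at most $n$ crossings and a smaller value of $\ell$. These terms lie in $V$ by induction and \eqref{eq:closure}.

The other terms are pieces whose curves have the same segments as $\gamma$ and no kinks. Those that are not taut have a smaller value of $\ell$ by Lemma \ref{lemma:taut}(2), and lie in $V$. We are left with the case where $\gamma$ is straight. Absorbing powers of $x_z$ and $x_{z'}$ into $\lambda$ and $\lambda'$, we may assume that its initial and final arcs are the chosen ones. Expanding $\lambda$ and $\lambda'$ by Lemma \ref{lemma:local}(1) now writes $\lambda[\gamma]\lambda'$ as a combination of $\oB$-products of members of $N$.
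\end{proof}

\section{Kinks of closed curves}\label{sec:closed}

For an inner arrow $a$ and $k\in\ZZ$, put $\delta_{a,k}=g_a^k-g_{a^*}^k$. Then $\delta_{a,0}=e_{s(a)}-e_{s(a^*)}$, and
\begin{equation}\label{eq:delta}
\delta_{a,k+1}-\hbar\,\delta_{a,k}=(g_a^ka)a^*-a^*(g_a^ka)\in[\Lambda,\Lambda].
\end{equation}
Let $T$ be the quotient of $\HH_0(\Lambda)$ by the span of $S$ and of all the $\delta_{a,k}$. By \eqref{eq:delta}, if $\hbar=1$ then $T=\Lambda/(S+[\Lambda,\Lambda])$.

A closed curve $\gamma$ in $Y$ transverse to the seams defines a cyclic word, hence an element $\tr\gamma\in T$. Closed broken curves, and their kinks, are defined as before. We call a closed curve \emph{taut} (resp.\ \emph{straight}) if it is a closed broken curve with $|\theta|\geq\pi$ (resp.\ $\theta=\pi$) at every corner, or a closed geodesic contained in $Y$. A geodesic that runs along a seam is pushed slightly off it. Let $\ell(\gamma)$ be the translation length on $\widehat Y$ of the deck transformation defined by $\gamma$.

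\begin{lemma}\label{lemma:closed}
Let $\gamma$ be a closed curve with at most $n$ crossings.
\begin{enumerate}
\item If $\gamma'$ is freely homotopic to $\gamma$ in $Y$ and has at most $n$ crossings, then $\tr\gamma-\tr\gamma'$ is a combination of traces of closed curves with fewer than $n$ crossings.
\item If $\ell(\gamma)=0$, then $\gamma$ is freely homotopic in $Y$ to a power of the loop around a site. Otherwise it is freely homotopic in $Y$ to a taut closed curve with at most $n$ crossings.
\item A closed broken curve that is not taut is longer than its value of $\ell$. The function $\ell$ takes finitely many values below any given bound.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use \eqref{eq:bigon} to make both words cyclically reduced, and apply the conjugacy theorem for graphs of groups (see \cite[IV.2]{LS} for amalgams and HNN extensions). If crossings remain, the two words differ by a rotation and slides. If none remain, they are connected by conjugations inside the groups $\pi_1(O_v\setminus Z)$ and by moves across seams. A move across a seam replaces some $g_a^k$ by $g_{a^*}^k$. None of these operations changes the class in $T$.

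For (2), take loops in the class whose lengths tend to $\ell(\gamma)$. If they stay away from $Z$, a subsequence converges to a shortest loop. Otherwise, $\ell(\gamma)$ is a limit of displacements of added points of $\widehat Y$. These displacements form a discrete closed set by Lemma \ref{lemma:taut}(3). In both cases the infimum is attained, so the deck transformation has a fixed point or an axis \cite[II.6.8]{BH}. A fixed point gives the first alternative. An axis projects to a taut closed curve. This curve has the least possible number of crossings, since the lifts of the seams are convex and separate $\widehat Y$.

For (3), a loop of length $\ell(\gamma)>0$ in the class lifts to an axis, so it is taut. The nonzero values of $\ell$ are sums of lengths of segments or translation lengths of elements of $\Gamma$ on $X$, and there are finitely many of each below any bound.
\end{proof}

A straight closed curve lifts to an axis in $X$ of an element of infinite order of $\Gamma$, and every such axis gives a straight closed curve. Let $\mathcal C$ be the set of conjugacy classes of elements of infinite order of $\Gamma$. For each $c\in\mathcal C$, choose a straight closed curve $\gamma_c$ that represents it.

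\begin{proposition}\label{prop:closed-span}
The elements $\tr\gamma_c$, $c\in\mathcal C$, span $T$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:surjective}, $T$ is spanned by the members of $N$ with equal endpoints. Those of the first kind vanish in $T$ by Lemma \ref{lemma:local}(3). Those of the second kind satisfy $\nu[\gamma]\nu'\equiv[\gamma]\nu'\nu$, and in $\Lambda$ the element $\nu'\nu$ is a Laurent polynomial in $x_z$. So $T$ is spanned by traces of closed curves.

We show that $\tr\gamma$ lies in the span of the $\tr\gamma_c$ by induction on the pair $(n(\gamma),\ell(\gamma))$, ordered lexicographically, and we work modulo traces of smaller curves. If $\ell(\gamma)=0$, then $\tr\gamma\equiv0$ by Lemmas \ref{lemma:closed} and \ref{lemma:local}(3). Otherwise we may assume that $\gamma$ is taut. Resolve its kinks. The remainders vanish in $\Lambda$, and the terms that are not taut are smaller. So we may assume that $\gamma$ is straight. Let $c$ be its class.

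The curves $\gamma$ and $\gamma_c$ lift to two axes of the same element of $\Gamma$. These bound a flat strip in $X$, possibly of width zero \cite[II.2.13, II.6.8]{BH}. Move one axis to the other through parallel axes. The resulting closed curves are taut and all have the same pair $(n,\ell)$. Their free homotopy class in $Y$ changes only finitely many times, namely when the axis passes points lying over $Z$. At such a moment, a closed broken curve with all angles $\pi$ is exchanged with the one that has the same segments and all angles $-\pi$. The extreme coefficients of $P_z$ are units. Hence, at each corner, the angle $-\pi$ is a unit multiple of the angle $\pi$ modulo angles in $(-\pi,\pi)$, and the latter give smaller curves. Therefore $\tr\gamma$ is congruent to a unit multiple of $\tr\gamma_c$.
\end{proof}

\section{Specialization to the orbifold fundamental groupoid}\label{sec:special}

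In this section $R=\CC$, and
\begin{equation}\label{eq:point}
\hbar=0,\qquad q_v=1\text{ for core vertices},\qquad q_j=e^{-2\pi i/m}\text{ on legs of order }m .
\end{equation}
We write $L_0$, $J_0$, $\Lambda_0$, $\FF_0$ and $\mu_0$ for the objects at these parameters. On a leg of order $m$, the numbers $\xi_0,\ldots,\xi_{m-1}$ from the proof of Lemma \ref{lemma:local} are now the distinct $m$-th roots of unity.

Let $\GG$ be the orbifold fundamental groupoid of $O$ based at the points $p_v$. It is the quotient of the fundamental groupoid of $Y$ by the relations $x_z^{m_z}=1$, $z\in Z$. Let $D_z\subseteq\CC\GG$ be the group algebra of $\langle x_z\rangle$. If $z$ is a leg, let $f_k\in D_z$ be the primitive idempotent with $x_zf_k=\xi_kf_k$, and put $E_j=f_j+\cdots+f_{m-1}$. For a core vertex $v$, let $E_v$ be the identity of $\GG$ at $v$. Form the generalized matrix algebra
$$\mathcal A:=\bigoplus_{i,j\in Q_0}E_i\,\CC\GG\,E_j .$$
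For any core vertex $v$, the idempotent of $\mathcal A$ at $v$ is full, and its corner is $\CC\Gamma$.

\begin{proposition}\label{prop:groupoid}
There is an isomorphism $\varphi:\Lambda_0\to\mathcal A$ that sends $[\gamma]$ to the class of $\gamma$ in $\GG$, for every curve $\gamma$. The family $N$ is a basis of $\Lambda_0$.
\end{proposition}

\begin{proof}
Define $\varphi$ on the inner arrows $a$ of $Q$ and on the arrows of a leg $z$ by
$$a\mapsto y_a,\qquad a^*\mapsto y_a^{-1}x_a,\qquad a_j\mapsto E_j,\qquad a_j^*\mapsto(\xi_{j-1}^{-1}x_z-1)E_j .$$
For an inner arrow we get $g_a\mapsto x_a$ and $g_{a^*}\mapsto x_{a^*}^{-1}$. On a leg we get $u_j\mapsto\xi_j^{-1}x_zE_j$ and $g_{a_j^*}\mapsto\xi_{j-1}^{-1}x_zE_j$. These elements are invertible in their corners, $\Phi_j\mapsto\xi_{j-1}\xi_j^{-1}E_j=q_jE_j$, and $\Phi_v\mapsto E_v$. So $\varphi$ is well defined and has the stated effect on curves.

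Since $N$ spans $\Lambda_0$, it remains to show that $\varphi(N)$ is a basis of $\mathcal A$. We have
$$\varphi(\nu_{ijk})=E_k\prod_{n=j}^{k-1}(\xi_n^{-1}x_z-1),$$
which is a nonzero multiple of $f_k$ plus a combination of $f_{k+1},\ldots,f_{m-1}$. Thus, for fixed $i$ and $j$, the $\varphi(\nu_{ijk})$ form a basis of $E_iD_zE_j$.

Now let $z,z'$ be sites, based at core vertices $v,v'$. The double cosets $\langle x_z\rangle\backslash\GG(v,v')/\langle x_{z'}\rangle$ correspond to the $\Gamma$-orbits of pairs of points of $X$ lying over $z$ and $z'$. A non-trivial element of $\Gamma$ has only isolated fixed points, so it cannot fix two points and the geodesic between them. Hence a pair of distinct points gives a double coset with $m_zm_{z'}$ elements. By Lemma \ref{lemma:taut}(4), the bimodule $\CC\GG(v,v')$ is the direct sum of the free bimodules $D_z\gamma D_{z'}\cong D_z\otimes D_{z'}$, for $\gamma$ straight from $z$ to $z'$, and of one copy of $D_z$ if $z=z'$. Multiplying by $E_i$ and $E_j$, with $i\in I_z$ and $j\in I_{z'}$, gives the claim.
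\end{proof}

The computation in the next proof is a variant of one in \cite[\S3]{CBS}.

\begin{lemma}\label{lemma:relation-module}
The bimodule map $\Lambda_0\otimes_S\Lambda_0\to J_0/J_0^2$ sending $1\otimes1$ to $\Phi-q$ is bijective.
\end{lemma}

\begin{proof}
The map is onto by the definition of $J_0$. Let $P=\bigoplus_a\Lambda_0e_{s(a)}\otimes e_{s(a^*)}\Lambda_0$, where $a$ runs over the arrows of $\oQ$, and let $\eta_a$ be the generator of the summand indexed by $a$. There is an $S$-linear derivation $d:L_0\to P$ with $d(a)=\eta_a$, and it induces a bimodule map $J_0/J_0^2\to P$. We show that the composite $\Lambda_0\otimes_S\Lambda_0\to P$ is injective.

Write $\Phi_{s(a)}=l_ag_a^{\epsilon(a)}r_a$, where $l_a$ and $r_a$ are the products of the factors before and after that of $a$. Put $(l_a',r_a')=(l_a,r_a)$ if $\epsilon(a)=1$, and $(l_a',r_a')=(l_ag_a^{-1},g_a^{-1}r_a)$ if $\epsilon(a)=-1$. These are units of the corner at $s(a)$, and
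$$d(\Phi_v)=\sum_{s(a)=v}\epsilon(a)\,l_a'(\eta_aa^*+a\eta_{a^*})r_a' .$$
Let $\sum_v\sum_ky_{vk}\otimes w_{vk}$ lie in the kernel, where $y_{vk}\in\Lambda_0e_v$ and, for each $v$, the $w_{vk}\in e_v\Lambda_0$ are linearly independent. Let $U_v$ be the span of the $y_{vk}$. For an arrow $a$ from $v$ to $v'$, the component of $\eta_a$ gives
$$\sum_ky_{vk}l_a'\otimes a^*r_a'w_{vk}=\sum_ky_{v'k}l_{a^*}'a^*\otimes r_{a^*}'w_{v'k}.$$
The elements $r_{a^*}'w_{v'k}$ are independent. So, with $U_a:=U_{s(a)}l_a'$, we get $U_{a^*}a^*\subseteq U_a$ for every arrow $a$ of $\oQ$. It follows that $U_ag_a\subseteq U_a$, and then $U_ag_a^{\pm1}=U_a$ because $U_a$ is finite dimensional. Thus $U_a=U_{s(a)}l_a=U_{s(a)}l_ag_a^{\epsilon(a)}$. Running through the arrows at a vertex in their order, we find $U_a=U_{s(a)}$ for all $a$.

Therefore $U=\bigoplus_vU_v$ is a finite-dimensional right ideal of $\Lambda_0$. For a core vertex $v$, Proposition \ref{prop:groupoid} makes $Ue_v$ a finite-dimensional submodule of a free $\CC\Gamma$-module. As $\Gamma$ is infinite, $Ue_v=0$. As $e_v$ is full, $U=0$.
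\end{proof}

\begin{proposition}\label{prop:injective}
The map $\mu_0:\FF_0\to L_0$ is injective.
\end{proposition}

\begin{proof}
The algebra $L_0$ is a universal localization of a path algebra over a field, so it is hereditary \cite{BD}. Hence $J_0$ is flat on both sides, and $J_0^n\cong J_0^{\otimes_{L_0}n}$. With Lemma \ref{lemma:relation-module} this gives
$$J_0^n/J_0^{n+1}\cong(J_0/J_0^2)^{\otimes_{\Lambda_0}n}\cong\Lambda_0^{\otimes_S(n+1)} .$$
Let $\FF^n\subseteq\FF_0$ be spanned by the tensors in which the orders of vanishing at $t=0$ of the factors from $\oB$ add up to at least $n$. Each summand of $\oB^{\otimes k}$ embeds in $\CC[[t_1,\ldots,t_k]]$, so $\bigcap_n\FF^n=0$. The quotient $\FF^n/\FF^{n+1}$ has as a basis the composable words $\nu_0t\nu_1\cdots t\nu_n$ with $\nu_i\in N$, where an interior idempotent is read as merging two powers of $t$. Since $N$ is a basis of $\Lambda_0$, the map $\mu_0$ induces a bijection $\FF^n/\FF^{n+1}\to J_0^n/J_0^{n+1}$ for every $n$. Thus $\ker\mu_0\subseteq\bigcap_n\FF^n=0$.
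\end{proof}

\section{Main result: the free product decomposition and the basis of traces}\label{sec:main}

Let $\RR=\ZZ[\hbar,q_v^{\pm1}\mid v\in Q_0]$ be the universal ring of parameters. All the constructions above commute with base change from $\RR$. The first assertion of Theorem \ref{thm:intro} is the case $\hbar=1$ of the following result.\begin{theorem}\label{thm:free-product}
For every $R$, $q$ and $\hbar$, the kink-free elements project to a basis of $\Lambda$, and $\mu:\FF\to L$ is bijective.
\end{theorem}

\begin{proof}
It suffices to treat $R=\RR$. Let $\mathfrak p$ be the kernel of the homomorphism $\RR\to\CC$ given by \eqref{eq:point}, and let $K=\ker\mu$. By Proposition \ref{prop:injective}, $K$ maps to zero in $\FF_0$. Since $\FF$ is free, this means $K\subseteq\mathfrak p\FF$. By Proposition \ref{prop:surjective} and Lemma \ref{lemma:L-free}, $\mu$ is a surjection onto a free module, so there is a retraction $\FF\to K$. Applying it gives $K=\mathfrak pK$. Then $K\subseteq\bigcap_n\mathfrak p^n\FF$, which is zero by Krull's intersection theorem. So $\mu$ is bijective.

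By \eqref{eq:closure}, $J=L\oB L=V\oB V\subseteq\mu(\FF_+)\subseteq J$. Hence $L=\mu(M)\oplus J$, and $M\to\Lambda$ is bijective.
\end{proof}

In particular, the resolution of kinks is confluent: the element of $\FF$ produced in the proof of Proposition \ref{prop:surjective} does not depend on the order in which kinks are resolved. We now turn to traces.

\begin{proposition}\label{prop:T-free}
If $Q$ is wild, then the $\tr\gamma_c$, $c\in\mathcal C$, form a basis of $T$, for every $R$, $q$ and $\hbar$.
\end{proposition}

\begin{proof}
Again take $R=\RR$. By Proposition \ref{prop:closed-span}, only independence has to be proved. Let $\mathfrak m$ be the maximal ideal of $\CC\otimes\RR$ at the point \eqref{eq:point}. For $r\geq1$, put $R'=(\CC\otimes\RR)/\mathfrak m^r$ and $\Lambda'=\Lambda\otimes_\RR R'$. Since $\bigcap_r\mathfrak m^r=0$, it suffices to prove independence over each $R'$.

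By Theorem \ref{thm:free-product}, the Hochschild complex of $\Lambda'$ over $R'$ consists of free modules. So there is an exact sequence
$$\HH_1(\Lambda')\to\HH_1(\Lambda_0)\to\operatorname{Tor}_1^{R'}(\HH_0(\Lambda'),\CC)\to0 .$$
We claim that the first map is onto. Fix a core vertex $v$. By Proposition \ref{prop:groupoid} and Morita invariance, the inclusion $\CC\Gamma=e_v\Lambda_0e_v\subseteq\Lambda_0$ induces an isomorphism in Hochschild homology. By \cite{Bur}, $\HH_1(\CC\Gamma)$ is the direct sum, over the conjugacy classes of elements $g$, of the groups $H_1(C_\Gamma(g),\CC)$. Here an element $h$ of the centralizer $C_\Gamma(g)$ corresponds to the cycle $gh^{-1}\otimes h$. As $\Gamma$ is a cocompact Fuchsian group, there are three possibilities.
\begin{itemize}
\item If $g\neq1$ has finite order, its centralizer is finite and contributes nothing.
\item If $g$ has infinite order, its centralizer is infinite cyclic and contributes the span of $e_v\otimes g$. For any lift $\tilde g\in e_v\Lambda'e_v$ of $g$, the element $e_v\otimes\tilde g$ is a cycle.
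\item If $g=1$, the contribution is spanned by the cycles $h^{-1}\otimes h$. Any lift $\tilde h\in e_v\Lambda'e_v$ of $h$ is a unit of that corner, because $\mathfrak m$ is nilpotent in $R'$, and $\tilde h^{-1}\otimes\tilde h$ is a cycle.
\end{itemize}
The claim follows, so the Tor group vanishes. Since $R'$ is local Artinian, $\HH_0(\Lambda')$ is free, and any lift of a basis of $\HH_0(\Lambda_0)$ is a basis of it.

The space $\HH_0(\Lambda_0)$ has the conjugacy classes of $\Gamma$ as a basis. Those of finite order are represented, without repetition, by $1$ and by the $x_z^k$ with $z$ a leg and $0<k<m_z$. They can be replaced by $e_v$ and the idempotents of the leg vertices, because $E_0,\ldots,E_{m-1}$ is a basis of $D_z$. So these idempotents and the curves $\gamma_c$ give a basis of $\HH_0(\Lambda')$. Finally, $\hbar$ is nilpotent in $R'$, so by \eqref{eq:delta} every $\delta_{a,k}$ vanishes in $\HH_0(\Lambda')$. In particular all core idempotents have the same class. Hence $T\otimes_\RR R'$ is free on the $\tr\gamma_c$.
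\end{proof}

\begin{lemma}\label{lemma:idempotents}
Let $R=\ZZ[q_v^{\pm1}\mid v\in Q_0]$ and $\hbar=1$. Then $S\to\HH_0(\Lambda)$ is injective.
\end{lemma}

\begin{proof}
Suppose $\sum_vc_ve_v\in[\Lambda,\Lambda]$, and put $c(\alpha)=\sum_v\alpha_vc_v\in R$ for $\alpha\in\ZZ^{Q_0}$. Call a nonzero dimension vector $\alpha$ \emph{good} if $\Lambda^q(Q)$ has a complex representation of dimension $\alpha$ for a Zariski dense set of points $q$ of the hypersurface $q^\alpha=1$. Taking traces shows that $q^\alpha-1$ then divides $c(\alpha)$. The Newton polytope of a nonzero multiple of $q^\alpha-1$ contains a translate of the segment $[0,\alpha]$, whereas the Newton polytopes of all the $c(\alpha)$ lie in one bounded set. So $c(\alpha)=0$ for all but finitely many good $\alpha$. It remains to find a set of good vectors every cofinite subset of which spans $\mathbb Q^{Q_0}$.

Suppose that $Q$ has no loops. By \cite[Theorem 1.9]{CBS}, a positive real root $\alpha$ with $q^\alpha=1$ is the dimension vector of a simple representation, provided it is not a sum of two or more positive roots $\beta$ with $q^\beta=1$. Real roots are primitive, so the proviso holds for very general $q$ with $q^\alpha=1$, and all positive real roots are good. There are infinitely many of them. The smallest subspace containing all but finitely many real roots is invariant under the Weyl group and contains a real root. It therefore contains a simple root, and then all simple roots because $Q$ is connected.

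Suppose that $Q$ has a loop $a$ at $v$. We may assume that $a^*$ immediately follows $a$ in the order. Choose a spanning tree rooted at $v$. We claim that every $\alpha$ with positive entries that increase weakly towards $v$ is good, which suffices. Let $q^\alpha=1$, and let all arrows other than $a$, $a^*$ and those of the doubled tree act by zero. Work inwards from the leaves. The relation at a vertex $w\neq v$ prescribes an invertible matrix as the value of $g_b$, where $b$ goes from $w$ to its parent. This value can be realized, since the dimension at the parent is at least $\alpha_w$. At the root, the relation prescribes the value of $g_ag_{a^*}^{-1}$. Its determinant is $q^\alpha=1$, because $\det g_b=\det g_{b^*}$ for every $b$. By Shoda's theorem it is a commutator $GA^{-1}G^{-1}A$ of invertible matrices, and we take $a=A$ and $a^*=A^{-1}(G-1)$.
\end{proof}

The second assertion of Theorem \ref{thm:intro} is the following result.

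\begin{theorem}\label{thm:traces}
Let $Q$ be a connected wild quiver. For every commutative ring $R$ and every $q\in(R^\times)^{Q_0}$, the module $\HH_0(\Lambda^q(Q))$ is free on the classes of the idempotents $e_v$, $v\in Q_0$, and of the straight closed curves $\gamma_c$, $c\in\mathcal C$.
\end{theorem}

\begin{proof}
Over $\ZZ[q_v^{\pm1}\mid v\in Q_0]$, with $\hbar=1$, the sequence $0\to S\to\HH_0(\Lambda)\to T\to0$ is exact by \eqref{eq:delta} and Lemma \ref{lemma:idempotents}. Proposition \ref{prop:T-free} then gives the basis over this ring, and the general case follows by base change.
\end{proof}

\begin{remark}
Taking $R=\ZZ$ and $q=1$, we see that the torsion found in \cite{Sch} for wild preprojective algebras has no multiplicative counterpart. Over a field, \cite{KS} deduces from the strong free product property that $\HH^2(\Lambda)\cong\HH_0(\Lambda)$. So Theorem \ref{thm:traces} also describes the first-order deformations of $\Lambda$.
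\end{remark}

\begin{remark}
Theorem \ref{thm:traces} does not extend to extended Dynkin quivers, for which we obtain only the spanning set of Proposition \ref{prop:closed-span}. For the quiver with one vertex and one loop $a$, the relation $g_a=qg_{a^*}$ and \eqref{eq:delta} give $(q^k-1)g_a^k\in[\Lambda,\Lambda]$ for all $k$.
\end{remark}

\end{document}
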